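\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cQd}{{\cQ^\vee}}
\newcommand{\cSd}{{\cS^\vee}}
\newcommand{\htau}{{\widehat \tau}}
\newcommand{\hL}{{\widehat L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\qede}{\hfill$\lrcorner$}

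\title{Projections of rank loci and the Whitney formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi expressed the degree of the projection of a rank locus from a set $S$ of matrix
entries in terms of a class $\Sigma_{n,r,S}$ in a Grassmannian, and proved that
$1-\Sigma_{n,r,S}$ is multiplicative over the blocks of $S$. We give a short proof of both
results. We show that $1-\Sigma_{n,r,S}$ either vanishes or is the push-forward of the
inverse Chern class of a vector bundle on a modification of the Grassmannian. The two
results then follow from the Whitney formula. The same description gives one determinant
for all blocks shaped like Young diagrams, including the four kinds of blocks that Aluffi
computed separately.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

Let $\sigma_{n,r}\subseteq \Pbb^{n^2-1}$ be the variety of $n\times n$ matrices of rank at
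most $r$. A set $S$ of $s$ matrix entries spans a linear space $L_S$, and forgetting these
entries defines the projection $\pi_S:\Pbb^{n^2-1}\dashrightarrow \Pbb^{n^2-s-1}$ with
center $L_S$. We are concerned with the number $d_{n,r,S}$, the degree of the image of
$\sigma_{n,r}$ counted with the degree of the map. We say that $S$ {\em consists of blocks\/}
$S_1,\dots,S_m$ if it is the union of these nonempty sets and no row or column meets two of
them. Here is a set with three blocks:
\begin{center}
\begin{tikzpicture}[scale=.42]
\path [fill=red] (0,0) rectangle (3,-1);
\path [fill=red] (0,-1) rectangle (2,-2);
\path [fill=red] (3,-2) rectangle (4,-5);
\path [fill=red] (4,-5) rectangle (6,-7);
\draw (0,-7) grid (7,0);
\end{tikzpicture}
\end{center}

These degrees were studied by Gesmundo, Hauenstein, Ikenmeyer and Landsberg in their work on
matrix rigidity (\cite{GHIL}). In~\cite{Al15}, Aluffi used a twisted Segre class to attach
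to $S$ a {\em Grassmann class\/} $\Sigma_{n,r,S}$ in the Chow ring of $G(n-r,n)$. His main
result has two parts (Theorems~2.13 and~4.5 in~\cite{Al15}; we follow the numbering of the
arXiv version). First, if $\cS$ denotes the tautological subbundle, then for every $S$
\begin{equation}\label{eq:A}
d_{n,r,S}=\int_{G(n-r,n)} c(\cSd)^n\cap(1-\Sigma_{n,r,S})\quad.
\end{equation}
Second, if $S$ consists of blocks $S_1,\dots,S_m$, of arbitrary shape, then
\begin{equation}\label{eq:B}
1-\Sigma_{n,r,S}=\prod_{i=1}^m (1-\Sigma_{n,r,S_i})\quad.
\end{equation}
He then evaluated the class for four kinds of blocks. Among the consequences is a formula
for diagonal $S$ that had been conjectured in an early version of~\cite{GHIL}.

The proof of~\eqref{eq:A} in~\cite{Al15} treats $d_{n,r,S}$ as an excess intersection
problem, and then moves a Segre class from one ambient variety to another by means of
Fulton's canonical class. The proof of~\eqref{eq:B} rests on two results established in
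other papers: a formula for Segre classes of linear joins (\cite[\S4]{Al17}), and a formula
of Aluffi and Faber for Segre classes of splayed intersections (\cite[Lemma~3.1]{AF}). We
know of no other proof in the literature.

The purpose of this note is to prove~\eqref{eq:A} and~\eqref{eq:B} without these tools, for
the class $\Sigma_{n,r,S}$ as originally defined and over any algebraically closed field.
Restrict the matrices supported on $S$ to a variable subspace $K\in G(n-r,n)$. If restriction
is never injective, then both sides of~\eqref{eq:A} and~\eqref{eq:B} vanish. Otherwise, after
a birational modification $p:X\to G(n-r,n)$, the restricted matrices form a subbundle $\cI$
of $p^*(\cSd)^{\oplus n}$, and we show that
\[
1-\Sigma_{n,r,S}=p_*\big(c(\cI)^{-1}\cap [X]\big)\quad,\qquad
d_{n,r,S}=\int_X c\big(p^*(\cSd)^{\oplus n}/\cI\big)\quad.
\]
Thus~\eqref{eq:A} is the Whitney formula for a quotient (Theorem~\ref{thm:degree}). A
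decomposition into blocks splits $\cI$, and~\eqref{eq:B} is the Whitney formula for a direct
sum (Theorem~\ref{thm:blocks}). The whole argument is in~\S\ref{bundle} and~\S\ref{blocks},
and relies only on the textbook facts listed in~\S\ref{ss:facts}.

The evaluation of individual blocks also becomes easier. In~\S\ref{young}, which is not
needed for~\eqref{eq:A} or~\eqref{eq:B}, we obtain a determinantal formula for any block in
the shape of a Young diagram. The rows, columns, corners and $2\times2$ squares
of~\cite{Al15} are special cases.

Several ingredients are borrowed. The modification $X$ is the classical Nash blow-up of a
coherent sheaf (see~\cite{OZ}). The first step in the proof of Proposition~\ref{prop:class}
is the usual passage from Segre classes to projective degrees, as
in~\cite[Proposition~4.4]{Fu} and~\cite[Theorem~1.2]{Al17}. The proof of
Proposition~\ref{prop:degree} adapts the standard computation of $\deg\sigma_{n,r}$, which is
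the case $\cI=0$ (cf.~\cite[Lemma~2.11]{Al15}). The observation that different blocks involve
different coordinates on the Grassmannian comes from~\cite[Lemma~4.4]{Al15}, and our use of it
in Lemma~\ref{lem:product} parallels the treatment of fiber products of blow-ups
in~\cite[\S2.1]{AF}. A related reduction of low-rank matrix completion to the Grassmannian
appears in~\cite{Ts}. What we add is the description of the Grassmann class and of the degree
in terms of $\cI$.


\section{Preliminaries}\label{prelims}

\subsection{}\label{ss:setup}
The ground field $\kappa$ is algebraically closed, of any characteristic. Varieties are
reduced and irreducible, and $\Pbb(-)$ parametrizes lines. We fix $1\le r\le n$ and put
$k=n-r$. Let $M$ be the vector space of $n\times n$ matrices. For a set $S$ of $s\ge1$
entries, let $W_S\subseteq M$ be the space of matrices vanishing outside $S$. Then
$L_S=\Pbb(W_S)$, and the target of $\pi_S$ is $\Pbb(M/W_S)$.

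\begin{defin}\label{def:d}
If $\pi_S$ restricts to a generically finite rational map on $\sigma_{n,r}$, then
$d_{n,r,S}$ is the degree of this map times the degree of the closure of its image.
Otherwise $d_{n,r,S}=0$.
\end{defin}

Let $h$ be the hyperplane class of $\Pbb(M/W_S)$. By the projection formula,
$d_{n,r,S}=\int_T h^{\dim T}$ for any complete variety $T$ birational to $\sigma_{n,r}$ on
which $\pi_S$ becomes a morphism. In particular, our definition agrees
with~\cite[Definition~2.1]{Al15}. We omit evident pull-backs, here and below.

\subsection{}\label{ss:grass}
Let $G=G(k,n)$ be the Grassmannian of $k$-dimensional subspaces $K\subseteq\kappa^n$, with
tautological subbundle $\cS$ and quotient bundle $\cQ$. Put
\[
\cE=\Hom(\cS,\cO^n)=(\cSd)^{\oplus n}\quad,
\]
with one summand for each row. Restriction of matrices, $\rho_K(A)=A|_K$, gives an exact
sequence of vector bundles
\[
0\longrightarrow \cN\longrightarrow M\otimes\cO_G\overset{\rho}\longrightarrow
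\cE\longrightarrow 0\quad.
\]
The variety $\htau=\Pbb(\cN)\subseteq G\times\Pbb(M)$ consists of the pairs $(K,[A])$ with
$A|_K=0$. It maps birationally onto $\sigma_{n,r}$, with inverse $[A]\mapsto(\ker A,[A])$ on
the matrices of rank exactly $r$.

Let $\hL_S=G\times L_S$, with projection $\pi_1:\hL_S\to G$, and let $H$ be the hyperplane
class of~$L_S$. The scheme $Z=\hL_S\cap\htau$ is the zero-scheme of the composition
\begin{equation}\label{eq:section}
\cO(-H)\longrightarrow W_S\otimes\cO\overset{\rho}\longrightarrow\cE
\end{equation}
on $\hL_S$. Write $s_j$ for the component of the Segre class $s(Z,\hL_S)$ that has
codimension $j$ in~$\hL_S$.

\begin{defin}[{\cite[Definitions~2.8 and~2.12]{Al15}}]\label{def:Sigma}
The {\em Grassmann class\/} of $S$ is
\[
\Sigma_{n,r,S}=\pi_{1*}\sum_{j\ge0}\frac{s_j}{(1-H)^{j+1}}\ \in A_*G\quad.
\]
\end{defin}

If $r=n$, then $G$ is a point and $Z=\hL_S$, so $\Sigma_{n,n,S}=1$, while $d_{n,n,S}=0$.
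Hence~\eqref{eq:A} and~\eqref{eq:B} both read $0=0$. From now on we assume $k\ge1$, so that
$Z\ne\hL_S$.

\subsection{}\label{ss:facts}
Besides the projection formula and the Whitney formula, we use three facts from~\cite{Fu}.

(a) Let $\cF\ne 0$ be a vector bundle on a variety $X$, let $q:\Pbb(\cF)\to X$ be the
projection, and let $\zeta=c_1(\cO(1))$. By the definition of Chern classes
(\cite[\S\S3.1--3.2]{Fu}),
\begin{equation}\label{eq:segre}
q_*\big((1-\zeta)^{-1}\cap[\Pbb(\cF)]\big)=c(\cF)^{-1}\cap[X]\quad.
\end{equation}

(b) Let $Z\subsetneq V$ be a closed subscheme of a variety, and let $D$ be the exceptional
divisor in the blow-up of $V$ along $Z$. Then $s(Z,V)$ is the push-forward of
$\sum_{j\ge1}(-1)^{j-1}D^j$ (\cite[Corollary~4.2.2]{Fu}).

(c) Let $\delta:G\to G\times G$ be the diagonal. For varieties $X'$, $X''$ over $G$ there is
a Gysin map $\delta^!:A_m(X'\times X'')\to A_{m-\dim G}(X'\times_GX'')$. It commutes with
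proper push-forward, restriction to open sets, and Chern classes (\cite[Theorem~6.2 and
Proposition~6.3]{Fu}). The product in $A_*G$ is
$\alpha'\cdot\alpha''=\delta^!(\alpha'\times\alpha'')$.


\section{The bundle of a set of entries}\label{bundle}

\subsection{}\label{ss:model}
Let $x_1,\dots,x_n$ be the coordinates on $\kappa^n$, and let $G^\circ\subseteq G$ be the
open set where no Pl\"ucker coordinate vanishes. For $K\in G^\circ$, any $k$ of the functions
$x_j|_K$ form a basis of $K^\vee$. The map $\rho_K$ sends the elementary matrix with entry
$(i,j)$ to $x_j|_K$, placed in the $i$-th summand of $(K^\vee)^{\oplus n}$.

Call $S$ {\em admissible\/} if it has at most $k$ entries in each row. If $S$ is admissible,
then $\rho_K$ is injective on $W_S$ for every $K\in G^\circ$. If it is not, then $\rho_K$ has
a nonzero kernel on $W_S$ for every $K\in G$.

\begin{defin}\label{def:model}
A {\em model\/} of an admissible set $S$ is a proper birational morphism of varieties
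$p:X\to G$, together with a subbundle $\cI\subseteq p^*\cE$ which equals $\rho(W_S)$ over a
dense open set.
\end{defin}

Subbundles are understood to have locally free quotient. Every admissible $S$ has a model:
take for $X$ the closure of the section $K\mapsto\rho_K(W_S)$, $K\in G^\circ$, in the
Grassmann bundle of $s$-planes in $\cE$, and for $\cI$ the tautological subbundle. We call
this the {\em Nash model.\/} It is isomorphic to $G$ over $G^\circ$.

\subsection{}
Any model computes both the Grassmann class and the degree.

\begin{prop}\label{prop:class}
If $S$ is not admissible, then $1-\Sigma_{n,r,S}=0$. If $(X,\cI)$ is a model of an admissible
set $S$, then
\[
1-\Sigma_{n,r,S}=p_*\big(c(\cI)^{-1}\cap[X]\big)\quad.
\]
\end{prop}

\begin{proof}
Let $\beta:B\to\hL_S$ be the blow-up along $Z$, with exceptional divisor $D$. By
\S\ref{ss:facts}\,(b),
\[
\Sigma_{n,r,S}=\pi_{1*}\beta_*\sum_{j\ge1}\frac{(-1)^{j-1}D^j}{(1-H)^{j+1}}
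=\pi_{1*}\beta_*\left(\frac{[B]}{1-H}-\frac{[B]}{1-H+D}\right)\quad.
\]
The first term pushes forward to $1$, by~\eqref{eq:segre} for a trivial bundle. On $B$ the
map~\eqref{eq:section} has zero-scheme $D$, so it embeds $\cO(D-H)$ as a subbundle of $\cE$.
This defines a morphism $f:B\to\Pbb(\cE)$ over $G$ with $f^*\zeta=H-D$, given away from $D$
by $(K,[A])\mapsto(K,[A|_K])$. With $q:\Pbb(\cE)\to G$ the projection, we obtain
\begin{equation}\label{eq:image}
1-\Sigma_{n,r,S}=q_*\big((1-\zeta)^{-1}\cap f_*[B]\big)\quad.
\end{equation}
If $S$ is not admissible, then $\dim f(B)<\dim B$, and so $f_*[B]=0$.

If $S$ is admissible, consider also the natural map $g:\Pbb(\cI)\to\Pbb(\cE)$, which pulls
$\cO(1)$ back to $\cO(1)$. Over a dense open subset of $G$, both $f$ and $g$ are isomorphisms
onto $\Pbb(\rho(W_S))$. Therefore $f_*[B]=g_*[\Pbb(\cI)]$. Substitute this
in~\eqref{eq:image}, and apply the projection formula and~\eqref{eq:segre} to $\cI$.
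\end{proof}

\begin{prop}\label{prop:degree}
If $S$ is not admissible, then $d_{n,r,S}=0$. If $(X,\cI)$ is a model of an admissible
set $S$, then
\[
d_{n,r,S}=\int_X c(p^*\cE/\cI)\quad.
\]
\end{prop}

\begin{proof}
Suppose that $S$ is not admissible. Let $[A]\in\sigma_{n,r}\smallsetminus L_S$, and choose
$K\in G$ with $A|_K=0$. There is a nonzero $A'\in W_S$ with $A'|_K=0$. The points $[A+tA']$,
$t\in\kappa$, are distinct, lie on $\sigma_{n,r}$, and have the same image under $\pi_S$.
Thus $d_{n,r,S}=0$.

Now let $(X,\cI)$ be a model. The map $W_S\otimes\cO_X\to p^*\cE/\cI$ vanishes on a dense open
set, hence everywhere. So $\rho$ induces an exact sequence of vector bundles
\[
0\longrightarrow\cF\longrightarrow (M/W_S)\otimes\cO_X\longrightarrow
p^*\cE/\cI\longrightarrow0\quad,
\]
which defines $\cF$. For general $K$ we have $\cN_K\cap W_S=0$, and hence
\[
\cF_K=\rho_K^{-1}(\rho_K(W_S))/W_S=(\cN_K+W_S)/W_S\cong\cN_K\quad.
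\]
In other words, $\pi_S$ identifies $\Pbb(\cN)$ with $\Pbb(\cF)$ over a dense open subset of
$G$. The complete variety $\Pbb(\cF)\subseteq X\times\Pbb(M/W_S)$ is therefore birational to
$\sigma_{n,r}$, and on it $\pi_S$ is the second projection, which pulls $h$ back to $\zeta$.
By~\eqref{eq:segre} and the Whitney formula,
\[
d_{n,r,S}=\int_{\Pbb(\cF)}(1-\zeta)^{-1}=\int_Xc(\cF)^{-1}=\int_Xc(p^*\cE/\cI)\quad.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:degree}
For every set $S$ of entries,
\[
d_{n,r,S}=\int_{G(n-r,n)}c(\cSd)^n\cap(1-\Sigma_{n,r,S})\quad.
\]
\end{theorem}

\begin{proof}
If $S$ is not admissible, both sides vanish. Otherwise choose a model. We have
$c(p^*\cE/\cI)=p^*c(\cSd)^n\cdot c(\cI)^{-1}$, so the statement follows from
Propositions~\ref{prop:class} and~\ref{prop:degree} by the projection formula.
\end{proof}


\section{Combining blocks}\label{blocks}

\subsection{}
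Let $S$ consist of two admissible blocks $S'$, $S''$, with Nash models $(X',\cI')$ and
$(X'',\cI'')$.

\begin{lemma}\label{lem:product}
The scheme $X=X'\times_GX''$ is a variety, and $(X,\cI'\oplus\cI'')$ is a model of $S$.
\end{lemma}

\begin{proof}
On a standard chart $U\subseteq G$, a subspace $K$ is the column span of a unique $n\times k$
matrix $C$ in which $k$ prescribed rows form the identity. This trivializes $\cE|_U$, and
$\rho_K(A)=AC$. Write $U=U'\times U''$, where the coordinates of $U'$ are the free entries
$C_{jl}$ such that $S'$ meets the $j$-th column, and those of $U''$ are the remaining free
entries.

Since {\em no column\/} meets both blocks, the space $W_{S'}\,C$ depends only on the component
of $C$ in $U'$, and $W_{S''}\,C$ only on its component in $U''$. The closures of the graphs of
these two rational maps are therefore
\[
X'|_U=Y'\times U''\quad,\qquad X''|_U=U'\times Y''\quad,
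\]
for varieties $Y'$ over $U'$ and $Y''$ over $U''$. Hence $X|_U=Y'\times Y''$ is a variety.
These open sets cover $X$, and they all contain $X|_{G^\circ}\cong G^\circ$. Thus $X$ is a
variety, proper and birational over $G$.

Since {\em no row\/} meets both blocks, $\cI'$ and $\cI''$ lie in complementary groups of
summands of $\cE=(\cSd)^{\oplus n}$; indeed this holds over $G^\circ$, hence everywhere. So
$\cI'\oplus\cI''$ is a subbundle of $\cE$ on $X$. Over $G^\circ$ it equals $\rho(W_S)$.
\end{proof}

\begin{theorem}\label{thm:blocks}
If $S$ consists of blocks $S_1,\dots,S_m$, then in the Chow ring of $G(n-r,n)$
\[
1-\Sigma_{n,r,S}=\prod_{i=1}^m(1-\Sigma_{n,r,S_i})\quad.
\]
\end{theorem}

\begin{proof}
By induction we may assume that there are two blocks $S'$, $S''$. If one of them is not
admissible, then neither is $S$, and both sides vanish by Proposition~\ref{prop:class}.
Otherwise Lemma~\ref{lem:product} applies; let $p'$, $p''$, $p$ be the maps from $X'$, $X''$,
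$X$ to $G$. As $X$ is a variety of dimension $\dim G$, the class $\delta^![X'\times X'']$ is a
multiple of $[X]$. Restricting to $G^\circ$ shows that it equals $[X]$. By
Proposition~\ref{prop:class} and \S\ref{ss:facts}\,(c),
\begin{align*}
(1-\Sigma_{n,r,S'})(1-\Sigma_{n,r,S''})
&=\delta^!(p'\times p'')_*\big(c(\cI')^{-1}c(\cI'')^{-1}\cap[X'\times X'']\big)\\
&=p_*\big(c(\cI'\oplus\cI'')^{-1}\cap[X]\big)=1-\Sigma_{n,r,S}\quad.\qedhere
\end{align*}
\end{proof}

This completes the proof of~\eqref{eq:A} and~\eqref{eq:B}.


\section{Entries in a Young diagram}\label{young}

\subsection{}
Given $n\ge\mu_1\ge\dots\ge\mu_n\ge0$ with $\mu_1>0$, let
$S_\mu=\{(i,j)\,|\,1\le i\le\mu_j\}$ be the Young diagram with column heights $\mu_j$. Its
position in the matrix does not matter. Indeed, permutations of rows act trivially on $G$,
and permutations of columns act trivially on $A_*G$, which is generated by the Chern classes
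of $\cS$; so neither changes a Grassmann class.

If $\mu_{k+1}>0$, then $S_\mu$ is not admissible. Otherwise, consider the symmetric power
series
\[
\Phi_\mu(t_1,\dots,t_k)=\frac1\Delta\,
\det\big(t_i^{j-1}(1+t_i)^{-\mu_j}\big)_{1\le i,j\le k}\quad,\qquad
\Delta=\det\big(t_i^{j-1}\big)_{1\le i,j\le k}\quad.
\]
We evaluate symmetric series in $t_1,\dots,t_k$ at the Chern roots of $\cSd$.

\begin{theorem}\label{thm:young}
If $S_\mu$ has at most $k$ columns, then $1-\Sigma_{n,r,S_\mu}=\Phi_\mu$.
\end{theorem}

\begin{proof}
We use as a model the tower of Kempf and Laksov (\cite{KL}). Let $\varphi:\Fl\to G$ be the
bundle of complete flags $0=\cJ_0\subset\cJ_1\subset\dots\subset\cJ_k=\cSd$, and let
$t_j=c_1(\cJ_j/\cJ_{j-1})$. Let $X\subseteq\Fl$ be the zero-scheme of the section
$(x_1,\dots,x_k)$ of $\bigoplus_{j=1}^k\cSd/\cJ_j$, a bundle of rank $\binom k2$.

Passing to annihilators, $X$ represents the flags $0=K_k\subset\dots\subset K_0=K$ with
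$\dim K_j=k-j$ and $K_j\subseteq V_j=\{x_1=\dots=x_j=0\}$. Once $K_{j+1}$ is chosen, $K_j$ is
an arbitrary point of $\Pbb(V_j/K_{j+1})\cong\Pbb^r$. Thus $X$ is a tower of $k$ projective
bundles, and is a nonsingular variety of dimension $kr=\dim G$. It has the expected
codimension $\binom k2$, so its class in $\Fl$ is the top Chern class $\prod_jt_j^{j-1}$
(\cite[Proposition~14.1]{Fu}).

Over $G^\circ$, the conditions defining $X$ force $\cJ_j$ to be the span of $x_1,\dots,x_j$.
Hence $X\to G$ is birational, and $\cI=\bigoplus_{i=1}^n\cJ_{\lambda_i}$ makes it a model of
$S_\mu$, where $\lambda_i$ is the length of the $i$-th row of $S_\mu$. We have
$c(\cI)=\prod_j(1+t_j)^{\mu_j}$, so Proposition~\ref{prop:class} gives
\[
1-\Sigma_{n,r,S_\mu}=\varphi_*\prod_{j=1}^kt_j^{j-1}(1+t_j)^{-\mu_j}\quad.
\]
The statement follows by linearity from the classical push-forward formula for flag bundles,
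$\varphi_*(t_1^{a_1}\cdots t_k^{a_k})=\det(t_i^{a_j})/\Delta$ (see
\cite[Proposition~5]{Pr}).
\end{proof}

\begin{corol}\label{cor:coeff}
Let $S$ consist of blocks of shapes $\mu^{(1)},\dots,\mu^{(m)}$, each with at most $k$
columns. Then $d_{n,r,S}$ is the coefficient of $t_1^rt_2^{r+1}\cdots t_k^{n-1}$ in
\[
\Delta\cdot\prod_{i=1}^k(1+t_i)^n\cdot\Phi_{\mu^{(1)}}\cdots\Phi_{\mu^{(m)}}\quad.
\]
In particular, for a single diagram,
\begin{equation}\label{eq:binom}
d_{n,r,S_\mu}=\det\left(\binom{n-\mu_j}{r+i-j}\right)_{1\le i,j\le k}\quad.
\end{equation}
\end{corol}

\begin{proof}
The integral over $G$ of a Schur polynomial $s_\nu(t_1,\dots,t_k)$ is $1$ if
$\nu=(r,\dots,r)$, and $0$ otherwise (\cite[\S14.7]{Fu}). So the integral of a symmetric
series $P$ is the coefficient of $t_1^r\cdots t_k^{n-1}$ in $\Delta P$. Now apply
Theorems~\ref{thm:degree}, \ref{thm:blocks} and~\ref{thm:young}. For $m=1$, extract the
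coefficient row by row from $\det\big(t_i^{j-1}(1+t_i)^{n-\mu_j}\big)$.
\end{proof}

\begin{remark}
The projection from a single diagram is a one-sided ladder determinantal variety. Formulas
for the degrees of these varieties in terms of lattice paths and determinants are well known
(see~\cite{HT,KR}), and we do not claim~\eqref{eq:binom} as new. Theorem~\ref{thm:young}
computes the entire Grassmann class, which is what one needs in order to combine
blocks.\qede
\end{remark}

\subsection{}
Finally, we specialize to the blocks considered in~\cite{Al15}. Write $c=c(\cSd)$ and
$c_i=c_i(\cSd)$, and put
\[
a=\frac{c_k}c\quad,\qquad b=\frac{c_{k-1}}c\quad,\qquad
\theta=\sum_{i=1}^k\frac1{1+t_i}=\frac1c\sum_{i=0}^k(k-i)\,c_i\quad.
\]

\begin{corol}\label{cor:four}
The class $1-\Sigma_{n,r,S}$ equals
\begin{enumerate}
\item $(c_0+\dots+c_{k-\ell})/c$, for $\ell$ entries in a row;
\item $1-c_k\sum_{i=0}^r\binom{\ell-1+k+i}{\ell-1}c_i(\cQd)$, for $\ell$ entries in a column;
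\item $1-a^2-b-\theta a$, for the corner $\{(1,1),(1,2),(2,1)\}$;
\item $(1-a)^2-\theta b$, for a $2\times2$ square.
\end{enumerate}
\end{corol}

\begin{proof}
(1) For $\ell>k$ the sum is empty and $S$ is not admissible. For $\ell\le k$, the series
$c\,\Delta\,\Phi_\mu$ is the determinant whose $j$-th column is $t_i^{j-1}$ for $j\le\ell$
and $t_i^{j-1}+t_i^j$ for $j>\ell$. Expand by multilinearity. The nonzero terms are those
with the higher exponent in exactly the last $e$ columns, $0\le e\le k-\ell$, and such a term
equals $\Delta\,c_e$.

For the other cases, replace each function $t^{j-1}(1+t)^{-\mu_j}$ by the polynomial in $t$
of degree less than $k$ with the same values at $t_1,\dots,t_k$. Then $\Phi_\mu$ is the
determinant of the coefficients of these polynomials. Columns with $\mu_j=0$ give standard
basis vectors, so only the upper left minor indexed by the nonempty columns matters. The
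polynomial interpolating $(z+t)^{-1}$ is
\begin{equation}\label{eq:interp}
\frac1{z+t}\left(1-\prod_{i=1}^k\frac{t_i-t}{t_i+z}\right)\quad.
\end{equation}

(2) Since $c^{-1}=c(\cQd)$, the value of~\eqref{eq:interp} at $t=0$ is
$z^{-1}-c_k\sum_ic_i(\cQd)z^{-k-i-1}$. Set $z=1-w$ and take the coefficient of $w^{\ell-1}$,
which turns $(z+t)^{-1}$ into $(1+t)^{-\ell}$.

(3), (4) If $k=1$, then $\theta=b=1-a$ and both expressions vanish, as they should. Let
$k\ge2$. By~\eqref{eq:interp} and its derivative at $z=1$, the coefficients of $1$ and $t$ in
the polynomials interpolating $(1+t)^{-1}$ and $(1+t)^{-2}$ are, respectively,
\[
u=(1-a,\ a+b-1)\quad,\qquad v=\big(1-a-\theta a,\ 2a+b-2+\theta(a+b)\big)\quad.
\]
Hence $\Phi_{(2,1)}=\det(v,(1,0)-u)$ and $\Phi_{(2,2)}=\det(v,u-v)$. These expand to the
stated expressions.
\end{proof}

Parts (1), (2), (3) are Corollaries~3.3, 3.9 and~5.4 of~\cite{Al15}. Part (4) evaluates the
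class that is written as a fourfold sum in~\cite[\S5.6]{Al15}. For $s$ diagonal entries,
part~(1) with $\ell=1$ gives $d_{n,r,S}=\int_Gc^{n-s}(c-c_k)^s$, whose binomial expansion is
the diagonal formula of~\cite[Theorem~4.8]{Al15}.

\begin{example}
Let $n=7$ and $r=4$. For a corner and for a $2\times2$ square, \eqref{eq:binom} gives
\[
\det\begin{pmatrix}5&20&21\\1&15&35\\0&6&35\end{pmatrix}=1001\quad,\qquad
\det\begin{pmatrix}5&10&21\\1&5&35\\0&1&35\end{pmatrix}=371\quad.
\]
Next, let $S$ consist of three corners. The polynomial $c^2\Phi_{(2,1)}$ has degree $3$ and
leading term $s_{2,1}$. Since $\dim G(3,7)=12$, only leading terms contribute, and
\[
d_{7,4,S}=\int_{G(3,7)}c\cdot\big(c^2\Phi_{(2,1)}\big)^3
=\int_{G(3,7)}c_3\,s_{2,1}^3=\int_{G(3,6)}s_{2,1}^3=2\quad.
\]
All three values agree with those obtained by computer in~\cite[\S5]{Al15}.\qede
\end{example}


\end{document}
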